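\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Lm}{\mathcal L^-}
\newcommand{\ad}{\operatorname{ad}}

\title{Classification of residual solutions in the $KBc$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We classify all solutions of open bosonic string field theory which have a level expansion in the $KBc$ algebra with the auxiliary identities $(\partial^mc)^2=0$. We identify the BRST complex of the residual family with cochain complexes of vector fields on the line, and obtain its cohomology at every level and ghost number. At ghost number one the cohomology ends at level fifteen. Besides the two vacua and the known two-parameter family, the gauge orbits form eight lines, four projective lines and ten further points. We compute the cohomology around all of them. Nine solutions are rigid and have the same cohomology as the perturbative vacuum. Every solution outside the two vacuum orbits is identity-like in all gauges. Finally, a generator redefinition preserves the auxiliary identities only if it is a rescaling combined with conjugation by a function of $K$.}

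\keywords{String Field Theory, Tachyon Condensation, Bosonic Strings}

\begin{document}
\maketitle

\section{Introduction}

In 2006 Okawa expressed Schnabl's solution of Witten's open string field theory through three string fields $K$, $B$ and $c$ \cite{Witten,Schnabl,Okawa}. Six years later Erler asked how many inequivalent solutions their algebra contains \cite{ErlerId}. For fields with an $\Lm$ level expansion, and using only the defining relations, he found the two vacua and four residual solutions. One of the latter is the ghost brane of \cite{MNT}.

The actual ghost field also obeys the auxiliary identities $(\partial^mc)^2=0$. They produce more solutions, which were left unclassified in \cite{ErlerId}. Among them is a family with two parameters $\gamma_1,\gamma_2$, whose special points were suggested to be related to multibranes \cite{MurataSchnabl}.

Recently Gahramanov showed that a cohomology class of this family at level $n>0$ requires $s=\gamma_1+\gamma_2=\pm n$ \cite{Gahramanov}. He computed the ghost number one cohomology for $n\le4$ and at level six on $s=-6$, and turned the classes at levels two to four into exact solutions. He also showed that the standard generator redefinition violates the auxiliary identities. The cohomology at arbitrary level was stated there as the main open problem.

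In the present paper we solve this problem and then complete the classification. The results are the following.
\begin{itemize}
\item Formula (\ref{eq:main}) gives the cohomology of the residual family for all parameters, levels and ghost numbers.
\item Every solution with a level expansion is gauge equivalent to a polynomial solution with no terms above level fifteen. Section~\ref{sec:orbits} lists all the orbits, without repetition.
\item Formula (\ref{eq:around}) gives the cohomology around each additional orbit. Nine orbits have no infinitesimal deformations.
\item Only the two vacuum orbits can pass Erler's regularity test, and all redefinitions compatible with the auxiliary identities have the trivial form (\ref{eq:rigid}).
\end{itemize}

The key step is to remove $B$ and $c$ by a shift of $K$. What remains is a cochain complex of vector fields on the line, with coefficients in differential operators between tensor densities. The cohomology of that complex goes back to Feigin and Fuchs \cite{FF80}, who built on the work of Goncharova \cite{Goncharova}. Its degree two part is listed, with explicit cocycles, by Bouarroudj \cite{Bouarroudj}. We do not claim this Lie algebra cohomology as new. We derive the form we need from two standard theorems on Virasoro singular vectors, because section~\ref{sec:around} also requires its first-order dependence on the parameters. Our contribution is the reduction of the string field problem to this complex and the four results above.

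As in \cite{ErlerId,Gahramanov}, string fields and gauge parameters are formal series in the level. We do not assign an energy to the residual solutions.

Sections~2 and 3 put the algebra and the residual family in matrix form. The cohomology is computed in section~4 and the solutions are classified in section~5. Section~6 treats generator redefinitions, section~7 gives examples, and section~8 is a summary. Appendix~\ref{app} verifies the examples.

\section{The \texorpdfstring{$KBc$}{KBc} algebra in matrix form}

\subsection{Conventions}
The even field $K$ and the odd fields $B$, $c$ satisfy
\begin{equation}
\{B,c\}=1,\quad B^2=c^2=[K,B]=0,\quad QB=K,\quad QK=0,\quad Qc=cKc .
\label{eq:kbc}
\end{equation}
Put $\partial=[K,\cdot\,]$ and $c_j=\partial^jc$. With the auxiliary identities one has \cite{ErlerId,Gahramanov}
\begin{equation}
\{c_i,c_j\}=0,\qquad \{B,c_j\}=\delta_{j0},\qquad Qc_j=\sum_{r=0}^j\binom jr c_rc_{j-r+1},
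\end{equation}
and the monomials $c_{i_1}\cdots c_{i_p}K^rB^\eta$ with $0\le i_1<\dots<i_p$ and $\eta=0,1$ form a basis. The level, which is the eigenvalue of $\frac12\Lm$, equals $1$ for $K$ and $B$ and $j-1$ for $c_j$. The odd derivation $\beta$ with $\beta K=B$ and $\beta B=\beta c=0$ respects all these relations, and
\begin{equation}
\{Q,\beta\}=\tfrac12\Lm .
\label{eq:beta}
\end{equation}

We denote by $\A$ the algebra of formal series in increasing level, with complex coefficients. A solution is an element of ghost number one with $Q\Psi+\Psi^2=0$. Its BRST operator is $Q_\Psi=Q+\ad\Psi$, where $\ad$ is the graded commutator. A gauge transformation is $\Psi\mapsto U^{-1}(Q+\Psi)U$, where $U\in\A$ is any invertible element of ghost number zero.

\subsection{Removing \texorpdfstring{$B$ and $c$}{B and c}}
Define
\begin{equation}
\kappa=K-c_1B .
\end{equation}
Since $[c_1B,c]=c_1$, this field satisfies
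\begin{equation}
[\kappa,c]=[\kappa,B]=0,\qquad [\kappa,c_j]=c_{j+1}\quad(j\ge1),\qquad \kappa B=KB .
\end{equation}
Let $\E\subset\A$ consist of the series in $\kappa$ and the $c_j$ with $j\ge1$. Its elements commute with $B$ and $c$ in the graded sense. The fields $P=Bc$, $\bar P=cB$, $B=PB\bar P$ and $c=\bar PcP$ multiply as $2\times2$ matrix units. Therefore
\begin{equation}
\A=\E P\oplus\E\bar P\oplus\E B\oplus\E c ,
\label{eq:blocks}
\end{equation}
and $\E$ is the whole graded commutant of $B$ and $c$. The monomials $c_{i_1}\cdots c_{i_p}\kappa^r$ with $1\le i_1<\dots<i_p$ span $\E$. They are independent, as multiplication by $B$ shows.

We expand around the residual solution $-cK$ and write $d=Q_{-cK}$. On the generators,
\begin{equation}
dB=dc=0,\qquad d\kappa=c_1\kappa,\qquad dc_j=\sum_{r=1}^j\binom jr c_rc_{j-r+1}\quad(j\ge1).
\label{eq:d}
\end{equation}
So $d$ acts only on the factors $\E$ in (\ref{eq:blocks}). The general field of ghost number one is
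\begin{equation}
\Psi=-cK+A(\kappa)\,c+\omega P+\bar\omega\bar P+\phi B ,
\label{eq:general}
\end{equation}
where $A$ is a power series and $\omega,\bar\omega,\phi\in\E$ have ghost numbers $1,1,2$. The equation of motion has four components:
\begin{equation}
\begin{aligned}
dA+\bar\omega A-A\omega&=0,&\qquad d\omega+\omega^2+\phi A&=0,\\
d\phi+\omega\phi-\phi\bar\omega&=0,& d\bar\omega+\bar\omega^2+A\phi&=0 .
\end{aligned}
\label{eq:eom}
\end{equation}

\section{The residual family}

Using $Kc=cK+c_1$ and $cKBc=\kappa c=cK+c_1\bar P$, we can write the family of \cite{ErlerId} as
\begin{equation}
\Psi_0=\gamma_1cK+\gamma_2Kc-(1+s)\,cKBc=-cK-\mu\,c_1P-\lambda\,c_1\bar P ,
\label{eq:psi0}
\end{equation}
with $\lambda=1+\gamma_1$ and $\mu=-\gamma_2$. For $X\in\E$ set
\begin{equation}
d_{\lambda,\mu}X=dX-\mu\,c_1X+(-1)^{|X|}\lambda\,Xc_1 .
\label{eq:dlm}
\end{equation}
The operator $D=Q_{\Psi_0}$ then acts separately on the four blocks:
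\begin{equation}
\begin{aligned}
D(XP)&=(d_{\mu,\mu}X)P,&\qquad D(XB)&=(d_{\lambda,\mu}X)B,\\
D(X\bar P)&=(d_{\lambda,\lambda}X)\bar P,& D(Xc)&=(d_{\mu,\lambda}X)c .
\end{aligned}
\label{eq:Dblocks}
\end{equation}
It is thus enough to study $d_{\lambda,\mu}$ for arbitrary $\lambda$ and $\mu$.

Let $\N_k\subset\E$ be the span of the level $k$ monomials which do not contain $c_1$. Every level $k$ element of $\E$ is uniquely $Y+c_1Z$ with $Y,Z\in\N_k$. From (\ref{eq:d}) and $\kappa^rc_1=\sum_j\binom rjc_{j+1}\kappa^{r-j}$ we get
\begin{equation}
d_{\lambda,\mu}Y=\delta_\lambda Y+(k+\lambda-\mu)\,c_1Y,\qquad d_{\lambda,\mu}(c_1Z)=-c_1\delta_\lambda Z .
\label{eq:cone}
\end{equation}
Here $\delta_\lambda$ acts on $c_{i_1}\cdots c_{i_p}\kappa^r$ by the graded Leibniz rule, with $\kappa^r$ treated as a single factor, and
\begin{equation}
\delta_\lambda c_j=\sum_{r=2}^{j-1}\binom jrc_rc_{j-r+1},\qquad
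\delta_\lambda\kappa^r=\sum_{j=1}^r\left[\binom r{j+1}+\lambda\binom rj\right]c_{j+1}\kappa^{r-j}.
\label{eq:delta}
\end{equation}
If $k\ne\mu-\lambda$, a closed element $Y+c_1Z$ equals $d_{\lambda,\mu}Z/(k+\lambda-\mu)$. If $k=\mu-\lambda$, the terms $Y$ and $c_1Z$ decouple. Hence the cohomology is zero unless $k=\mu-\lambda$ is a nonnegative integer. In that case it lies at level $k$ and equals
\begin{equation}
H^g(\E,d_{\lambda,\mu})=\mathcal H^g\oplus c_1\mathcal H^{g-1},\qquad \mathcal H^g=H^g(\N_k,\delta_\lambda).
\label{eq:split}
\end{equation}

\section{Cohomology at arbitrary level}

\subsection{Vector fields on the line}
Fix $k\ge0$ and introduce
\begin{equation}
h_1=1-\lambda,\qquad h_2=k+\lambda,\qquad n=h_1+h_2=k+1,\qquad x=h_1-h_2 .
\end{equation}
Put $\theta_j=-c_{j+1}/(j+1)!$ for $j\ge1$. Put also $f_m=\kappa^{k-m}/(k-m)!$ for $0\le m\le k$, and $f_m=0$ for $m>k$. Then (\ref{eq:delta}) becomes
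\begin{equation}
\delta_\lambda\theta_l=-\sum_{\substack{i<j\\ i+j=l}}(j-i)\,\theta_i\theta_j,\qquad
\delta_\lambda f_m=\sum_{j\ge1}\theta_j\,e_jf_m,\qquad e_jf_m=(m+jh_1-h_2)f_{m+j}.
\label{eq:CE}
\end{equation}
This is the Chevalley--Eilenberg differential of the Lie algebra $\mathfrak n$ with basis $e_1,e_2,\ldots$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$. The coefficients lie in the module $M$ spanned by the $f_m$, which is a truncated module of tensor densities. Give $e_j$ weight $j$ and $f_m$ weight $m$. The space $\N_k$ is spanned by $\theta_{j_1}\cdots\theta_{j_g}f_{j_1+\dots+j_g}$, so it consists exactly of the cochains which preserve the weight.

Write
\begin{equation}
\Delta(y)=\frac{y^2-1}{24},\qquad p_q^\pm=\Delta(6q\pm1)=\frac{3q^2\pm q}2 .
\end{equation}
Identify $e_j$ with the Virasoro generator $L_{-j}$. Let $S_{r,r'}=e_1^{rr'}+\cdots$ create the singular vector at level $rr'$ in the Verma module of central charge zero and weight $\Delta(3r-2r')$. We use two published theorems.

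\emph{The resolution} (\cite{RCW,FF84}; see section~2 of \cite{Million} for this form). The trivial $\mathfrak n$-module has a graded free resolution with one generator of weight $0$ in degree zero, and two generators of weights $p_q^-,p_q^+$ in each degree $q\ge1$. For any module $M$ it gives a complex $M\to M^2\to M^2\to\cdots$ which computes $H^*(\mathfrak n,M)$, with differentials
\begin{equation}
T_0=\begin{pmatrix}S_{1,1}\\S_{1,2}\end{pmatrix},\qquad
T_q=\begin{pmatrix}S_{1,3q+1}&-S_{2q+1,1}\\S_{2q+1,2}&-S_{1,3q+2}\end{pmatrix}\quad(q\ge1).
\label{eq:res}
\end{equation}

\emph{The projection formula} (Feigin and Fuchs; see \cite{Kent} for a proof and section~3 of \cite{HJS} for the factorized form). Let $m=\Delta(3r-2r')$ and $h_1=\Delta(y)$. For the action in (\ref{eq:CE}) one has $S_{r,r'}f_m=\sigma_{r,r'}f_{m+rr'}$, where
\begin{equation}
\sigma_{r,r'}=\prod_{\tau=3i+2j}\big(\Delta(y+\tau)-h_2\big).
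\label{eq:proj}
\end{equation}
The product runs over $i=1-r,3-r,\ldots,r-1$ and $j=1-r',3-r',\ldots,r'-1$.

\subsection{The ranks}
\label{sec:ranks}
The weight-preserving part of the complex (\ref{eq:res}) computes $\mathcal H^*$. In degree $q$ it is spanned by those $f_{p_q^\pm}$ for which $p_q^\pm<n$. The entries of $T_q$ become the numbers $\sigma_{r,r'}$.

In (\ref{eq:proj}) a factor with $\tau=0$ equals $x$. Using $y^2=12(n+x)+1$, the factors with $\tau$ and $-\tau$ combine into
\begin{equation}
\Big(x+\frac{\tau^2}{24}\Big)^2-\frac{\tau^2y^2}{144}=x^2-\xi(\tau)^2,\qquad \xi(\tau)=\frac\tau{24}\sqrt{48n+4-\tau^2}.
\end{equation}
Thus $\sigma_{r,r'}=\prod_\tau(x-\xi(\tau))$. We need three of the entries, for which $\tau$ takes each of the following values once:
\begin{equation}
\begin{aligned}
\sigma_{1,3q+1}:&\quad \tau=-6q,\,-6q+4,\ldots,6q,\\
\sigma_{1,3q+2}:&\quad \tau=-6q-2,\,-6q+2,\ldots,6q+2,\\
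\sigma_{2q+1,1}:&\quad \tau=-6q,\,-6q+6,\ldots,6q .
\end{aligned}
\label{eq:zeros}
\end{equation}
The function $\xi$ is real and strictly increasing for $\tau^2\le24n+2$. The map $T_q$ has a nonzero target only if $n>p_{q+1}^-$, and then $24n+2>(6q+5)^2$. So different values of $\tau$ in (\ref{eq:zeros}) give different roots $x$.

The first two lists in (\ref{eq:zeros}) are disjoint. Hence $T_q\ne0$ whenever its target is two-dimensional. Such a map has rank exactly one. This is clear for $T_0$, and for $q\ge1$ it follows from $T_qT_{q-1}=0$ and $T_{q-1}\ne0$. There are now two cases.

If $p_q^+<n\le p_{q+1}^-$, the complex has dimensions $1,2,\ldots,2$ and ends in degree $q$. All its maps have rank one, and a single class remains in degree $q$.

If $p_{q+1}^-<n\le p_{q+1}^+$, the dimensions are $1,2,\ldots,2,1$ and the complex ends in degree $q+1$. The last map is the row $(\sigma_{1,3q+1},-\sigma_{2q+1,1})$, or just $\sigma_{1,1}$ for $q=0$. When this map is nonzero the complex is exact. When it vanishes there is one class in each of the degrees $q$ and $q+1$. The first and third lists in (\ref{eq:zeros}) share the values $\tau=6j$ with $|j|\le q$ and $j\equiv q$ modulo two. The map therefore vanishes on the set
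\begin{equation}
X_{n,q}=\Big\{\frac j2\sqrt{12n+1-9j^2}\ :\ j=-q,\,-q+2,\ldots,q\Big\}.
\end{equation}

Altogether, the polynomial $\Pi_n(x)=\sum_gt^g\dim\mathcal H^g$ is
\begin{equation}
\Pi_n(x)=\begin{cases}
t^q,& p_q^+<n\le p_{q+1}^-,\\
t^q+t^{q+1},& p_{q+1}^-<n\le p_{q+1}^+\ \text{ and }\ x\in X_{n,q},\\
0,&\text{otherwise},
\end{cases}
\label{eq:Pi}
\end{equation}
where $q\ge0$. We set $\Pi_n=0$ when $n$ is not a positive integer.

We also need the derivative $\dot\delta=\partial\delta_\lambda/\partial\lambda$ at fixed $k$. Replacing $\lambda$ by $\lambda+\epsilon$ with $\epsilon^2=0$ gives an extension of $M$ by itself, whose connecting homomorphism is induced by $\dot\delta$. This homomorphism does not depend on the resolution, so it is also induced by $\partial T_q/\partial\lambda$. At $x\in X_{n,q}$ the last map $T_q$ is zero. Its derivative is not, because $x=1-k-2\lambda$ and the roots of $\sigma_{2q+1,1}$ are simple. Therefore
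\begin{equation}
\dot\delta:\ \mathcal H^q\to\mathcal H^{q+1}\quad\text{is an isomorphism in the second case of (\ref{eq:Pi}).}
\label{eq:bock}
\end{equation}

\subsection{The result}
We apply (\ref{eq:split}) and (\ref{eq:Pi}) to the blocks (\ref{eq:Dblocks}). The diagonal blocks have $k=0$ and give the classes $P$, $\bar P$, $c_1P$ and $c_1\bar P$. The block $\E B$ has $n=-s$, and the block $\E c$ has $n=s+2$. In both of them $x=\gamma_2-\gamma_1$. Including the level and ghost number of $B$ and $c$, the cohomology $H^g_\ell$ of $D$ at level $\ell$ and ghost number $g$ is given by
\begin{equation}
\sum_{\ell,g}w^\ell t^g\dim H^g_\ell=(1+t)\Big[\,2+w^{-s}\,t^{-1}\,\Pi_{-s}(x)+w^{s}\,t\,\Pi_{s+2}(x)\Big].
\label{eq:main}
\end{equation}

The last term contributes to ghost number one only for $s=-1$ or $\gamma_1=\gamma_2=0$. These are the known classes $c$ and $cKBc$ at levels $-1$ and $0$. In particular, no line $s>0$ carries a ghost number one class of positive level.

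The middle term contributes to ghost number one when $\Pi_{-s}$ contains $t$ or $t^2$. All such cases are in table~\ref{tab}. The entries with $n=2,3,4,6$ agree with the direct calculations of \cite{Gahramanov}. With $\mu-\lambda=n-1$, the whole table agrees with the second cohomology of vector fields listed in \cite{Bouarroudj}.

\begin{table}[t]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
level $n=-s$ & $x=\gamma_2-\gamma_1$ & $\Pi_n$ & $\dim H^1_n$\\
\midrule
$2$ & $0$ & $1+t$ & 1\\
$3,4,5$ & any & $t$ & 1\\
$6,7$ & $\pm\sqrt{3n-2}$ & $t+t^2$ & 2\\
$8,9,10,11,12$ & any & $t^2$ & 1\\
$13,14,15$ & $0,\ \pm\sqrt{12n-35}$ & $t^2+t^3$ & 1\\
\bottomrule
\end{tabular}
\caption{All ghost number one cohomology of the residual family at positive level. Every class lies in the block $\E B$.}
\label{tab}
\end{table}

\section{Classification of solutions}

\subsection{Gauge orbits}
\label{sec:orbits}
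A gauge parameter has the form
\begin{equation}
U=u(\kappa)P+\bar u(\kappa)\bar P+\chi B,\qquad u(0)\,\bar u(0)\ne0 ,
\end{equation}
where $\chi\in\E$ has ghost number one. It sends the series $A$ in (\ref{eq:general}) to $\bar u^{-1}Au$. The order of vanishing of $A$ at $\kappa=0$ is therefore gauge invariant.

Suppose first that $A(0)\ne0$. A choice of $u$ makes $A=1$. The parameter $1+\chi B$ then sends $\omega$ to $\omega-\chi$, so we can make $\omega=0$. The first line of (\ref{eq:eom}) now gives $\bar\omega=\phi=0$. The solution is $c(1-K)$, the identity-based form of the tachyon vacuum.

If $A(0)=0$, there is no term at level $-1$, and the level zero part of $\Psi$ is itself a solution. It has the form $\Psi_0+\alpha\kappa c$ with $\alpha=A'(0)$, and the first equation in (\ref{eq:eom}) reads
\begin{equation}
\alpha\,(s\,c_1\kappa+\gamma_2c_2)=0 .
\end{equation}
If $\alpha\ne0$, then $\gamma_1=\gamma_2=0$, and $U=P+\alpha\bar P$ removes the level zero part. So we may assume that this part is either zero or a member of the residual family.

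We treat the higher levels one at a time. Suppose that $\Psi$ agrees with an exact solution $\Psi'$ below level $m\ge1$, and let $\Xi_m$ be the level $m$ part of $\Psi-\Psi'$. Subtracting the two equations of motion shows that $\Xi_m$ is closed under the BRST operator of their common level zero part. If $\Xi_m$ is the image of a level $m$ field $\Lambda_m$ under this operator, then $U=1-\Lambda_m$ makes $\Psi$ agree with $\Psi'$ through level $m$. An infinite product of such parameters with increasing $m$ converges in $\A$.

When the level zero part vanishes we take $\Psi'=0$. By (\ref{eq:beta}) every $\Xi_m$ is exact, so $\Psi$ is pure gauge.

When the level zero part is $\Psi_0$ we start with $\Psi'=\Psi_0$. By table~\ref{tab}, the procedure can fail only at the single level $n=-s$. There $\Xi_n=\varphi+D\Lambda_n$ with a closed $\varphi=\phi B$. As observed in \cite{Gahramanov}, such a field has $\varphi^2=0$, so $\Psi_0+\varphi$ is an exact solution. We continue with $\Psi'=\Psi_0+\varphi$ and meet no further cohomology. Thus $\Psi$ is gauge equivalent to
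\begin{equation}
\Psi_0+\varphi,\qquad \varphi=\phi B,\qquad D\varphi=0 ,
\label{eq:normal}
\end{equation}
where $\varphi$ is either zero or a representative of a nonzero class in table~\ref{tab}.

It remains to decide when two such solutions $\Psi=\Psi_0+\varphi$ and $\Psi'=\Psi_0'+\varphi'$ are equivalent. The condition is $QU+\Psi U-U\Psi'=0$, and its $P$ component is $d_{\mu',\mu}u=0$. For $u=\sum u_r\kappa^r$, the coefficient of $c_1\kappa^r$ gives $(r+\mu'-\mu)u_r=0$. Since $u_0\ne0$, we get $\mu'=\mu$ and $u$ constant. In the same way $\lambda'=\lambda$ and $\bar u$ is constant. The only remaining component is
\begin{equation}
D(\chi B)+\bar u\,\varphi-u\,\varphi'=0 .
\end{equation}
So the solutions are equivalent exactly when $\Psi_0=\Psi_0'$ and the classes of $\varphi$ and $\varphi'$ differ by a nonzero factor. Over each point of the family, the additional orbits form the projective space of $H^1_n$.

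The complete list of distinct gauge orbits is therefore:
\begin{enumerate}
\item the tachyon vacuum and the perturbative vacuum;
\item the orbit of $\Psi_0$ for each $(\gamma_1,\gamma_2)\in\mathbb C^2$;
\item one more orbit over every point of the eight lines $s=-3,-4,-5$ and $s=-8,\ldots,-12$;
\item a projective line of orbits over each of the four points $(s,x)=(-6,\pm4)$, $(-7,\pm\sqrt{19})$;
\item one more orbit over the ghost brane point $(s,x)=(-2,0)$, and over each of the nine points
\[
(s,x)=(-13,0),\ (-13,\pm11),\ (-14,0),\ (-14,\pm\sqrt{133}),\ (-15,0),\ (-15,\pm\sqrt{145}).
\]
\end{enumerate}

\subsection{Cohomology around the new solutions}
\label{sec:around}
Consider (\ref{eq:normal}) with $\varphi$ not exact, so that $Q_\Psi=D+\ad\varphi$. This operator preserves the filtration
\begin{equation}
\E B\ \subset\ \E B\oplus\E P\oplus\E\bar P\ \subset\ \A ,
\end{equation}
and reduces to $D$ on $\E B$ and on the two successive quotients. The last quotient $\E c$ has no cohomology, because $s+2\le0$. By the long exact sequence, we only need the connecting map from the diagonal classes to the cohomology of $\E B$. It is
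\begin{equation}
P\mapsto-\varphi,\qquad\bar P\mapsto\varphi,\qquad c_1P\mapsto c_1\phi B,\qquad c_1\bar P\mapsto-\phi c_1B .
\end{equation}
Its rank is one at ghost number zero. If $\rho$ is its rank at ghost number one, then
\begin{equation}
\sum_gt^g\dim H^g(Q_\Psi)=(1+t)\big(1-\rho\,t+t^{-1}\Pi_n\big).
\end{equation}

To find $\rho$, write $\phi=Y+c_1Z$, where $Y$ and $Z$ define classes in $\mathcal H^2$ and $\mathcal H^1$, not both zero. Differentiating (\ref{eq:dlm}) and (\ref{eq:cone}) with respect to $\lambda$ gives the second of the relations
\begin{equation}
c_1\phi=c_1Y,\qquad \phi c_1-c_1\phi=\dot\delta Y-c_1\dot\delta Z .
\end{equation}
The number $\rho$ is the dimension of the span of these two classes in $\mathcal H^3\oplus c_1\mathcal H^2$.

For $n\le5$ this space is zero, so $\rho=0$. For $n=6,7$ it is one-dimensional, and by (\ref{eq:bock}) at least one of $Y$ and $\dot\delta Z$ is not exact, so $\rho=1$. For $n\ge8$ we have $\mathcal H^1=0$, so $Y$ is not exact. This gives $\rho=1$ for $8\le n\le12$, where $\mathcal H^3=0$. For $13\le n\le15$ the class of $\dot\delta Y$ is also nonzero by (\ref{eq:bock}), and $\rho=2$. We conclude that
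\begin{equation}
\sum_gt^g\dim H^g(Q_\Psi)=\begin{cases}
t^{-1}+3+2t,& n=2,\\
2+2t,&3\le n\le7,\\
1+t,&8\le n\le12,\\
1+t^3,&13\le n\le15 .
\end{cases}
\label{eq:around}
\end{equation}

The solutions constructed in \cite{Gahramanov} all have $\phi=c_1Z$. Such a solution is a limit of gauge transforms of the residual family. Indeed, after the shift $\gamma_2\to\gamma_2+\epsilon$, equation (\ref{eq:cone}) shows that $U=1+ZB/\epsilon$ takes $\Psi_0$ to $\Psi_0+c_1ZB$.

The solutions with $n\ge8$ behave differently. For $8\le n\le12$ the only deformation is along the line $s=-n$. The nine solutions with $n\ge13$ have no deformations at all. Their cohomology has the same dimensions as that of the perturbative vacuum, which is spanned by $1$ and $c\,\partial c\,\partial^2c$.\footnote{By (\ref{eq:beta}) the cohomology of $Q$ lies at level zero. There $Q=\ad(\kappa c)$, since at $\gamma_1=\gamma_2=0$ the operator $D$ annihilates all eight level zero states. This map has rank one on $P,\bar P$, has rank two on $c_1P,c_1\bar P$, and vanishes on $\E c$.}

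\subsection{Identity-like behavior}
Multiplying (\ref{eq:general}) by $B$ on both sides gives $B\Psi B=(A(K)-K)B$. The solutions (\ref{eq:normal}) have $A=0$, and this condition is gauge invariant. Hence every solution outside the two vacuum orbits satisfies
\begin{equation}
B\Psi B=-KB .
\label{eq:BPB}
\end{equation}

We can now repeat the argument which Erler gave for his four residual solutions \cite{ErlerId}. As there, assume that the field is determined by its expansion at $K=0$ and also has a dual level expansion at $K=\infty$. His regularity test demands that all levels in the dual expansion be negative. Then $B\Psi B$ would contain only levels below two, which contradicts (\ref{eq:BPB}). So only the two vacuum orbits can contain regular solutions, and the auxiliary identities produce no regular multibrane with a level expansion. The solutions of \cite{MurataSchnabl} have poles at $K=0$ and are not covered by this statement.

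\section{Generator redefinitions}

Let $\widehat K,\widehat B,\widehat c\in\A$ have ghost numbers $0,-1,1$ and satisfy both (\ref{eq:kbc}) and the auxiliary identities. We show that
\begin{equation}
\widehat K=\nu K,\qquad\widehat B=\nu B,\qquad\widehat c=\nu^{-1}G(K)^{-1}\,c\,G(K)
\label{eq:rigid}
\end{equation}
for a number $\nu\ne0$ and a power series $G$ with $G(0)=1$.

The hatted fields define a homomorphism $R$ which commutes with $Q$. By ghost number, $\widehat B=F(K)B$, and so $\widehat K=KF(K)$. The relation $\{\widehat B,\widehat c\}=1$ requires $F(0)\ne0$ and $\widehat c=c/F(0)+\cdots$. After a rescaling we may take $F(0)=1$, and then $R-1$ raises the level.

If $R\ne1$, let $\vartheta$ be the lowest homogeneous part of $R-1$, raising the level by $m\ge1$. It is a derivation which commutes with $Q$. The odd derivation $\zeta=[\beta,\vartheta]$ has ghost number $-1$ and level $m$, and (\ref{eq:beta}) gives
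\begin{equation}
\{Q,\zeta\}=m\,\vartheta .
\end{equation}
There are no fields of ghost number $-2$, so $\zeta B=0$. Applying $\zeta$ to $c^2=0$ and $\{B,c\}=1$ shows that $\zeta c$ commutes with $c$ and $B$. It therefore lies in $\E$ and equals $a\kappa^{m-1}$ for some number $a$.

The derivation $\zeta'=\zeta-a\ad(K^{m-1}B)$ annihilates $B$ and $c$, so it preserves $\E$. Ghost number and level then force $\zeta'\kappa=0$ and $\zeta'c_1=b\kappa^m$. The first auxiliary identity gives
\begin{equation}
0=\zeta'(c_1^2)=b\,[\kappa^m,c_1]=b\,(m\,c_2\kappa^{m-1}+\cdots),
\end{equation}
so $b=0$. Thus $\zeta'$ also annihilates $K=\kappa+c_1B$, and $\zeta'=0$. It follows that $\vartheta=(a/m)\ad K^m$. We remove this term by composing $R$ with $\exp(-\vartheta)$, which is conjugation by a function of $K$. Repeating the step for increasing $m$ proves (\ref{eq:rigid}).

The failure found in \cite{Gahramanov} for $\widehat K=K/(1+\delta K)$ therefore occurs for every nonlinear $\widehat K$, and no other choice of $\widehat c$ in $\A$ can repair it.

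\section{Explicit examples}
\label{sec:examples}

At level five, take
\begin{equation}
Z_\lambda=4c_2\kappa^3+6c_3\kappa^2-c_4\kappa+\lambda c_5 .
\end{equation}
Equation (\ref{eq:delta}) gives $\delta_\lambda c_2=\delta_\lambda c_3=0$, $\delta_\lambda c_4=2c_2c_3$ and $\delta_\lambda c_5=5c_2c_4$, so that
\begin{equation}
\delta_\lambda Z_\lambda=\big[-4(1+3\lambda)+6(1+2\lambda)-2\big]c_2c_3\kappa+\big[-4\lambda-\lambda+5\lambda\big]c_2c_4=0 .
\end{equation}
The exact elements are multiples of $\delta_\lambda\kappa^4=(6+4\lambda)c_2\kappa^3+(4+6\lambda)c_3\kappa^2+\cdots$, which is never proportional to $Z_\lambda$. Hence $\Psi_0+c_1Z_\lambda B$ represents the additional orbit at every point of $s=-5$.

At level six, the projective line over $(\gamma_1,\gamma_2)=(-1,-5)$ is
\begin{equation}
\Psi=-cK-5Kc+5cKBc+\big(\epsilon_1\,c_1Z_1\kappa+\epsilon_2\,c_3c_4\big)B .
\end{equation}
Here $Z_1\kappa$ is closed because $\delta_0(X\kappa)=(\delta_1X)\kappa$, and it is not a multiple of $\delta_0\kappa^5=(\delta_1\kappa^4)\kappa$. The ratio $\epsilon_1:\epsilon_2$ is a gauge invariant which cannot be seen at level zero.

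At level eight, for $s=-8$ and $x\ne0,\pm\sqrt{22}$, the additional orbit is represented by
\begin{equation}
\Psi=\gamma_1cK+\gamma_2Kc+7cKBc+\big(2\,\partial^3c\,\partial^6c-9\,\partial^4c\,\partial^5c\big)B .
\end{equation}
The expressions $c_3c_4$ and $2c_3c_6-9c_4c_5$ are Goncharova's cocycles of weights five and seven.

Finally, one of the nine rigid solutions is
\begin{equation}
\Psi=-cK-12Kc+12cKBc+\phi_{13}B ,
\end{equation}
where, with $\theta_j=-\partial^{j+1}c/(j+1)!$ as before,
\begin{equation}
\begin{aligned}
\phi_{13}={}&(\theta_2\theta_5-3\theta_3\theta_4)\frac{\kappa^5}{5!}
-2(\theta_2\theta_6-2\theta_3\theta_5)\frac{\kappa^4}{4!}
+(\theta_2\theta_7+\theta_3\theta_6-8\theta_4\theta_5)\frac{\kappa^3}{3!}\\
&-2(\theta_3\theta_7-2\theta_4\theta_6)\frac{\kappa^2}{2!}
+(\theta_4\theta_7-3\theta_5\theta_6)\,\kappa .
\end{aligned}
\label{eq:phi13}
\end{equation}
In all these solutions $\kappa$ can be replaced by $K$, because it stands next to $B$. Appendix~\ref{app} checks that the two Goncharova cocycles and $\phi_{13}$ are closed and not exact at the stated points.

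\section{Conclusions}

After the shift $\kappa=K-\partial c\,B$, the $KBc$ algebra with auxiliary identities becomes an algebra of $2\times2$ matrices whose entries are cochains of vector fields on the line. The cohomology of the residual family is then governed by the pentagonal numbers. They divide the levels into intervals in which classes exist along a whole line and intervals in which they exist at finitely many points. This explains both kinds of behavior seen in \cite{Gahramanov}.

Only finitely many of these intervals contribute to ghost number one. This allowed us to list all gauge orbits, extending the classification of \cite{ErlerId} to the solutions which need the auxiliary identities. All orbits other than the two vacua are identity-like, and neither a gauge transformation nor a compatible redefinition of the generators changes this.

It remains open whether the residual solutions have a meaningful energy in a larger algebra, for example one with matter operators. The nine rigid solutions are natural test cases, since they have no marginal directions along which the energy would have to stay constant.

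\appendix
\section{Cocycles in components}
\label{app}

Write $Y=\sum_{i<j}y_{ij}\theta_i\theta_jf_{i+j}$ with $y_{ji}=-y_{ij}$. By (\ref{eq:CE}), $Y$ is closed if and only if
\begin{equation}
\sum_{\text{cyclic}}(j+l+ih_1-h_2)\,y_{jl}=\sum_{\text{cyclic}}(j-i)\,y_{i+j,l}\qquad(i+j+l\le k),
\label{eq:cocycle}
\end{equation}
where the sums run over cyclic permutations of $(i,j,l)$. It equals $\delta_\lambda\sum_jz_j\theta_jf_j$ if and only if
\begin{equation}
y_{ij}=(j+ih_1-h_2)z_j-(i+jh_1-h_2)z_i-(j-i)z_{i+j}\qquad(i+j\le k).
\label{eq:cobound}
\end{equation}
All three examples have $y_{1j}=0$.

We first check that they are closed. For the Goncharova cocycles this follows from the values of $\delta_\lambda c_j$ in section~\ref{sec:examples} and $\delta_\lambda c_6=9c_2c_5+5c_3c_4$, which give
\begin{equation}
\delta_\lambda(c_3c_4)=0,\qquad\delta_\lambda(c_3c_6)=9c_2c_3c_5,\qquad\delta_\lambda(c_4c_5)=2c_2c_3c_5 .
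\end{equation}
For $\phi_{13}$ we have $h_1=1$ and $h_2=k=12$. Both sides of (\ref{eq:cocycle}) vanish when $i+j+l=12$. The triples containing the index $1$ give
\begin{equation}
(j+l-11)\,y_{jl}=(j-1)\,y_{j+1,l}+(l-1)\,y_{j,l+1},
\end{equation}
which the coefficients in (\ref{eq:phi13}) satisfy. The other triples are $(2,3,4)$, $(2,3,5)$, $(2,3,6)$ and $(2,4,5)$. For them both sides of (\ref{eq:cocycle}) equal $9$, $-6$, $-3$ and $9$, respectively.

Now suppose that $x\ne0$ and that a cocycle with $y_{1j}=0$ is exact. The cochain $\delta_\lambda f_0$ has $z_1=x$, so by subtracting a multiple of it we may set $z_1=0$. Equation (\ref{eq:cobound}) with $i=1$ then gives $(j-1)z_{j+1}=(j+x)z_j$ for $j\ge2$, so all $z_j$ are multiples of $z_2$. Substituting into the equation for $y_{23}$, we find
\begin{equation}
y_{23}=-\frac x6\,(x^2-3n+2)\,z_2 .
\end{equation}
The polynomial $x(x^2-3n+2)$ is $\sigma_{3,1}$, in agreement with (\ref{eq:proj}).

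For $n=6$ and $x=-4$ this polynomial vanishes, so an exact cocycle of this form has $y_{23}=0$. Hence $c_3c_4$, which is proportional to $\theta_2\theta_3$, is not exact. For $n=8$ with $x\ne0,\pm\sqrt{22}$, and for $n=13$ with $x=-11$, the polynomial is nonzero. In these two examples $y_{23}=0$, so exactness would give $z_2=0$ and then $Y=0$. They are therefore not exact either.

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, \emph{Noncommutative geometry and string field theory}, Nucl. Phys. B \textbf{268} (1986) 253.
\bibitem{Schnabl} M.~Schnabl, \emph{Analytic solution for tachyon condensation in open string field theory}, Adv. Theor. Math. Phys. \textbf{10} (2006) 433, hep-th/0511286.
\bibitem{Okawa} Y.~Okawa, \emph{Comments on Schnabl's analytic solution for tachyon condensation in Witten's open string field theory}, JHEP \textbf{04} (2006) 055, hep-th/0603159.
\bibitem{ErlerId} T.~Erler, \emph{The identity string field and the sliver frame level expansion}, arXiv:1208.6287.
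\bibitem{MNT} T.~Masuda, T.~Noumi and D.~Takahashi, \emph{Constraints on a class of classical solutions in open string field theory}, arXiv:1207.6220.
\bibitem{MurataSchnabl} M.~Murata and M.~Schnabl, \emph{Multibrane solutions in open string field theory}, arXiv:1112.0591.
\bibitem{Gahramanov} I.~Gahramanov, \emph{Remark on residual solutions in the $KBc$ algebra}, arXiv:2611.09761.
\bibitem{FF80} B.~L.~Feigin and D.~B.~Fuchs, \emph{Homology of the Lie algebra of vector fields on the line}, Funct. Anal. Appl. \textbf{14} (1980) 201.
\bibitem{Goncharova} L.~V.~Goncharova, \emph{Cohomology of Lie algebras of formal vector fields on the line}, Funktsional. Anal. i Prilozhen. \textbf{7}:2 (1973) 6; \textbf{7}:3 (1973) 33.
\bibitem{Bouarroudj} S.~Bouarroudj, \emph{On $\mathfrak{sl}(2)$-relative cohomology of the Lie algebra of vector fields and differential operators}, J. Nonlinear Math. Phys. \textbf{14} (2007), math/0502372.
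\bibitem{RCW} A.~Rocha-Caridi and N.~R.~Wallach, \emph{Characters of irreducible representations of the Lie algebra of vector fields on the circle}, Invent. Math. \textbf{72} (1983) 57.
\bibitem{FF84} B.~L.~Feigin and D.~B.~Fuchs, \emph{Verma modules over the Virasoro algebra}, Lecture Notes in Math. \textbf{1060} (1984) 230.
\bibitem{Million} D.~Millionschikov, \emph{Singular Virasoro vectors and Lie algebra cohomology}, arXiv:1405.6734.
\bibitem{Kent} A.~Kent, \emph{Projections of Virasoro singular vectors}, hep-th/9204098.
\bibitem{HJS} L.~Hadasz, Z.~Jask\'olski and P.~Suchanek, \emph{Recursive representation of the torus 1-point conformal block}, arXiv:0911.2353.
\end{thebibliography}

\end{document}
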